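\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarkintro}{Remark}

\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}

\title{Rigidity of Dehn twist quotients by forgetting punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mangioni and Sisto proved that the quotients of the mapping class group of a punctured sphere by suitable large powers of Dehn twists are combinatorially, quasi-isometrically and algebraically rigid. We give a short elementary proof of combinatorial rigidity, valid for every power $K\ge2$ and at least five punctures. Forgetting punctures reduces it to a fact about triangle groups. The same method shortens the proofs of the other two theorems.

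\noindent\textbf{Keywords}: Dehn twist quotients, curve graph, forgetful maps, rigidity.

\noindent MSC class: 20F65 (primary), 57K20 (secondary)
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Dehn twist quotients}
Let $S$ be a sphere with $b$ punctures. We write $MCG(S)$ for its mapping class group, $MCG^\pm(S)$ for the extended one, and $\C(S)$ for its curve graph. The $K$-th powers of all Dehn twists generate a normal subgroup $DT_K$. For suitable large $K$, the quotient $MCG(S)/DT_K$ is acylindrically hyperbolic by Dahmani, Hagen and Sisto \cite{DHS}, and hierarchically hyperbolic by Behrstock, Hagen, Martin and Sisto \cite{BHMS}. The latter authors asked whether it is quasi-isometrically rigid, and Mangioni and Sisto \cite{MS} showed that it is. Our purpose is to simplify their proofs.

\subsubsection*{Rigidity results}
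We prove all three main theorems of \cite{MS}. The first two concern the group.

\begin{thmintro}[Quasi-isometric rigidity]\label{thm:qi}
For each $b\ge7$ there is $K_0\ge1$ with the following property. If $K$ is a positive multiple of $K_0$, then every finitely generated group quasi-isometric to $MCG(S)/DT_K$ maps, with finite kernel, onto a finite index subgroup of $MCG^\pm(S)/DT_K$. In particular, it is weakly commensurable to $MCG(S)/DT_K$.
\end{thmintro}

\begin{thmintro}[Algebraic rigidity]\label{thm:alg}
For $b$ and $K$ as in Theorem \ref{thm:qi}, conjugation identifies $MCG^\pm(S)/DT_K$ with its own abstract commensurator, and also with $\Aut(MCG(S)/DT_K)$. In particular, $\operatorname{Out}(MCG(S)/DT_K)\cong\Z/2\Z$.
\end{thmintro}

Both rest on the third, which is the counterpart of the theorem of Ivanov, Korkmaz and Luo on curve graphs \cite{Iva,Kor,Luo}.

\begin{thmintro}[Combinatorial rigidity]\label{thm:comb}
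For all $b\ge5$ and all $K\ge2$, the action on curves induces an isomorphism $MCG^\pm(S)/DT_K\to\Aut(\C(S)/DT_K)$.
\end{thmintro}

In \cite{MS}, Theorem \ref{thm:comb} is obtained for the multiples of an unspecified large integer, by lifting the finite rigid sets of Aramayona and Leininger \cite{AL} from the quotient to $\C(S)$. The lifts come from an ordinal-valued complexity on $DT_K$ \cite{DHS}, which depends on Dahmani's rotating families \cite{Dah} and on subsurface projections. The recent paper \cite{MS2} takes the theorem as an input, and we know of no other proof. Ours needs none of these tools, nor Ivanov's theorem. It uses only textbook surface topology and plane geometry.

For Theorem \ref{thm:qi} we rely, as \cite{MS} does, on the hierarchically hyperbolic structure from \cite{BHMS}. We replace quasiflats and hinges by a theorem of Bowditch on products of trees, and we treat the cases $b=7$, $b=8$ and $b\ge9$ together. Theorem \ref{thm:alg} then takes one paragraph.

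\begin{remarkintro}
The range of $K$ in Theorem \ref{thm:comb} is optimal: $DT_1$ is the pure mapping class group, so a reflection fixing the punctures acts trivially on $\C(S)/DT_1$. For combinatorial rigidity, this supplies the explicit constant asked for in \cite[Remark 1]{MS}. The body of \cite{MS} also treats other ``deep enough'' subgroups and finite rigidity, which we do not consider.
\end{remarkintro}

\subsection{Open questions}
Our method is specific to genus zero, so it does not address the questions of \cite{MS} about higher genus. Large powers enter only in Section \ref{sec:products}, which suggests the following.

\begin{question}
Do Theorems \ref{thm:qi} and \ref{thm:alg} hold for every $K\ge4$?
\end{question}

\subsection{Outline of proofs}
Forgetting punctures maps $DT_K$ onto the corresponding subgroup for a smaller sphere. An automorphism $\phi$ of $\C(S)/DT_K$ descends along all these maps, because their fibres are connected. For four punctures, the quotient is the vertex set of a tiling by equilateral triangles. A fifth puncture makes point pushing visible in the graph, and this forces the induced permutation to normalise the triangle group, hence to be an isometry. After correcting $\phi$ by a mapping class, it is the identity near one pants decomposition, and this property spreads to all of them.

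Several ingredients are borrowed. Puncture separations appear in \cite{MS}, and we recognise them with Katona's cycle argument \cite{Kat}. Fibres of forgetful maps between curve complexes were studied in \cite{KLS}, and we prove connectivity in the manner of \cite{Put}. The reduction to four-holed spheres recalls \cite{Luo}, and the use of forgetful maps recalls \cite{BM}. For Theorem \ref{thm:qi} we follow, like \cite{MS}, Bowditch's plan for the Weil--Petersson metric \cite{BowSS,BowWP}, which leads from product regions to $1$-separating curves, then to strongly separating curves, and then to all curves.

\subsection{Outline of sections}
Section \ref{sec:setting} introduces forgetful maps, Section \ref{sec:proj} shows that automorphisms descend along them, and Section \ref{sec:comb} completes the proof of Theorem \ref{thm:comb}. Section \ref{sec:ext} extends it to $1$-separating curves. Section \ref{sec:products} studies product regions, and Sections \ref{sec:qi} and \ref{sec:alg} prove Theorems \ref{thm:qi} and \ref{thm:alg}.

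\section{Setting and forgetful maps}\label{sec:setting}

\subsection{Curves and separations}
Throughout, $K\ge2$ and $P$ is the set of punctures of $S$, with $b=|P|\ge5$. We put
\[
\Gamma=\C(S)/DT_K,\qquad G=MCG(S)/DT_K,\qquad G^\pm=MCG^\pm(S)/DT_K .
\]
Curves are essential and taken up to isotopy, and two curves are adjacent if they are distinct and disjoint. We keep this convention for four punctures, where the graph then has no edges. Two vertices of $\Gamma$ are adjacent if they have adjacent lifts, and \emph{compatible} if they are adjacent or equal. A bar denotes the image in $\Gamma$. A \emph{simplex} is a set of pairwise adjacent vertices, and its link is spanned by the vertices adjacent to all of them.

A curve divides $P$ into two \emph{sides}, and this partition is its \emph{separation}. A \emph{$k$-curve} has a side with $k$ elements, which it \emph{surrounds}. Twists preserve separations, so these notions apply to $\Gamma$, where we speak of $k$-vertices. Two separations \emph{cross} if each side of one meets each side of the other. The separations of adjacent vertices are different and do not cross.

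A mapping class is \emph{pure} if it fixes each puncture, and $PMCG(S)$ is the group of pure orientation-preserving classes. An automorphism of a subgraph of $\Gamma$ is \emph{pure} if it preserves the separation of every vertex.

We freely use the basic theory in \cite{FM}, including the Birman exact sequence and generation by half twists. In particular, two multicurves with the same separations differ by an element of $PMCG(S)$, and the stabiliser of a multicurve in $PMCG(S)$ is generated by the twists about curves that do not intersect it. We also use that any two pants decompositions are related by changing one curve at a time \cite{HT,HLS}.

\subsection{Forgetting punctures}
For $A\subseteq P$ with $|A|\ge4$, let $S_A$ be the sphere punctured only at $A$, and set $\Gamma_A=\C(S_A)/DT_K(S_A)$. A curve $x$ of $S$ \emph{survives} in $S_A$ if each of its sides contains at least two points of $A$. In that case it defines a curve $\pi_A(x)$ of $S_A$.

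Let $g\mapsto g_A$ be the forgetful homomorphism on pure classes. It sends the twist $T_x$ to $T_{\pi_A(x)}$ if $x$ survives, and to $1$ otherwise. So it maps $DT_K(S)$ onto $DT_K(S_A)$. Hence $\pi_A$ descends to a map from the surviving vertices of $\Gamma$ onto $\Gamma_A$, which preserves compatibility.

Let $\Sigma$ be a complementary component of a multicurve with at least four \emph{holes}, meaning punctures or boundary curves. Let $\Gamma(\Sigma)\subseteq\Gamma$ be spanned by the images of the non-peripheral curves of $\Sigma$. A set $A$ is \emph{adapted} to $\Sigma$ if it consists of the punctures of $\Sigma$ and one puncture from each disc of $S-\Sigma$.

\begin{lemma}[Links]\label{lem:link}
Let $\sigma$ be a multicurve, and let $\Sigma$ range over the components of $S-\sigma$ with at least four holes.
\begin{enumerate}
\item If $A$ is adapted to $\Sigma$, then $\pi_A\colon\Gamma(\Sigma)\to\Gamma_A$ is an isomorphism.
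\item The link of $\ov\sigma$ is the join of the graphs $\Gamma(\Sigma)$.
\item Every simplex of $\Gamma$ lifts to a multicurve, which is unique up to $DT_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Capping $\Sigma$ with once-punctured discs gives $S_A$, so $\pi_A$ identifies their curve graphs. Thus each element of $DT_K(S_A)$ is the image of a product of $K$-th powers of twists about curves of $\Sigma$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $x,y$ are curves of $\Sigma$ with equal (resp.\ adjacent) images in $\Gamma_A$, then $hx$ is equal (resp.\ adjacent) to $y$ for some $h\in DT_K$ supported in $\Sigma$.
\end{itemize}
As $\pi_A$ preserves compatibility, (1) follows.

For (2) we show by induction that every vertex of $\Lk(\ov\sigma)$ has a lift disjoint from $\sigma$. Write $\sigma=\tau\cup\{y\}$ and take a lift $x$ disjoint from $\tau$. If $x$ and $y$ lie in different components of $S-\tau$ we are done, and otherwise we apply $(*)$ to their component.

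In particular, simplices lift one vertex at a time. Suppose that $\tau\cup\{x\}$ and $\tau\cup\{y\}$ lift the same simplex. Then $x$ and $y$ have the same separation, so they lie in the same component of $S-\tau$. Now $(*)$ and induction give uniqueness.
\end{proof}

\subsection{The four-punctured case}
Let $|A|=4$. The pure classes in $MCG^\pm(S_A)$ act faithfully on the Farey tessellation, as the group generated by the reflections in the sides of an ideal triangle. The stabiliser of a vertex of that triangle is generated by two of the reflections, and their product is the twist about the vertex.

Killing the $K$-th powers of twists therefore gives the $(K,K,K)$ reflection triangle group $\Delta^\pm_A$. The image of $PMCG(S_A)$ is its rotation subgroup $\Delta_A$, and $\Gamma_A$ is the vertex set of the tiling by equilateral triangles with angles $\pi/K$. This tiling is spherical for $K=2$, Euclidean for $K=3$ and hyperbolic for $K\ge4$. The action of $\Delta^\pm_A$ on $\Gamma_A$ is faithful. The twist about a vertex acts as a rotation of order $K$, which generates the stabiliser of the vertex in $\Delta_A$.

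The next lemma is essentially classical (compare \cite{Mac}).

\begin{lemma}\label{lem:triangle}
A pure permutation $\psi$ of $\Gamma_A$ that normalises $\Delta_A$ lies in $\Delta_A^\pm$.
\end{lemma}

\begin{proof}
For $K=2$ each of the three separations has two vertices, so there are $8=|\Delta_A^\pm|$ pure permutations. Let $K\ge3$.

Let $v_1,v_2,v_3$ be the vertices of a tile, and choose generators $t_i$ of $\Delta_A$ fixing $v_i$, with $t_1t_2t_3=1$. The elements $t_i'=\psi t_i\psi^{-1}$ also generate $\Delta_A$. They are non-trivial rotations about the distinct points $\psi(v_i)$, through multiples of $2\pi/K$. Let $r_3$ be the reflection fixing $\psi(v_1)$ and $\psi(v_2)$, and write $t_1'=r_2r_3$ and $t_2'=r_3r_1$ with $r_1,r_2$ reflections. Then $t_3'=r_1r_2$. So the three mirrors bound a triangle $D$ with vertices $\psi(v_i)$, whose angles are multiples of $\pi/K$.

The group $R=\langle r_1,r_2,r_3\rangle$ contains $\Delta_A$ with index two. Every $R$-orbit meets $D$, as one sees by taking a point of the orbit closest to an interior point of $D$. So $D$ has at least the area of a tile, and Gauss--Bonnet forces all its angles to be $\pi/K$. Hence $D$ is a fundamental domain for $R$, has the area of a tile, and is congruent to one.

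Distinct vertices that share no tile have disjoint open stars. Their distance is thus at least twice the height of a tile, which exceeds its side length. So $D$ is a tile, and $\psi$ maps tiles to tiles. After composing with an element of $\Delta_A^\pm$ it preserves a tile, whose vertices it fixes by purity. Crossing one side at a time, we see that it fixes every vertex.
\end{proof}

\section{Projecting automorphisms}\label{sec:proj}
In this section we reduce to pure automorphisms, and we show that these descend to the graphs $\Gamma_A$.

\subsection{Recognising separations}
Only the case $k=2$ of the next lemma is needed for Theorem \ref{thm:comb}.

\begin{lemma}\label{lem:pure}
Let $k\in\{2,3\}$ and $b\ge2k+1$. If $\phi$ is an automorphism of the subgraph of $\Gamma$ spanned by the $k$-vertices, then $g\phi$ is pure for some $g\in G$.
\end{lemma}

\begin{proof}
Arrange $P=\Z/b\Z$ along an equator. Let $x_i$ be the curve around the equatorial arc through $I_i=\{i-k+1,\dots,i\}$, and let $h_j$ be the half twist along the arc from $j$ to $j+1$. The $h_j$ generate $MCG(S)$. For a $k$-curve $x$, let $\lambda(x)$ be the $k$-set surrounded by $\phi(\ov x)$.

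Fix $g\in MCG(S)$. For each $q\in P$, the intervals $I_i$ with $q\in\lambda(gx_i)$ pairwise meet. As $b\ge2k+1$ there are at most $k$ of them, with equality only if they are the $k$ intervals through one point. There are $kb$ such pairs $(q,i)$ in total, so equality always holds. We obtain a map $s_g\colon P\to P$ with
\[
\lambda(gx_i)=s_g^{-1}(I_i)\quad\text{for all } i.
\]
The half twist $h_j$ fixes $x_i$ for $i\ne j,j+k$, and the corresponding intervals distinguish every two punctures except $j$ and $j+1$. Hence $s_g(q)=s_{gh_j}(q)$ unless both values lie in $\{j,j+1\}$.

We claim that $s_g$ is bijective. The function $m_g(i)=|s_g^{-1}(i)|$ sums to $k$ on every $I_i$, so $m_g(i)=m_g(i+k)$. The functions $m_g$ and $m_{gh_j}$ agree outside $\{j,j+1\}$, hence everywhere by periodicity. So $m_g$ does not depend on $g$. Precomposing $g$ with the rotation of the equator by one step shifts $m_g$ by one step. Thus $m_g$ is constant, which proves the claim.

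It follows that $s_{gh_j}$ is either $s_g$ or $(j\;\,j{+}1)\circ s_g$. The curves $x_j,h_jx_j$ meet twice and cut $S$ into discs with $k-1$, $1$, $b-k-1$ and $1$ punctures, in cyclic order. The same is true of $x_j,x_{j+1}$. So $\{gx_j,gh_jx_j\}=\{g'x_j,g'x_{j+1}\}$ for some $g'$, and the claim gives $\lambda(gx_j)\neq\lambda(gh_jx_j)$. This excludes $s_{gh_j}=s_g$.

Therefore the permutation $s=g\circ s_g$ of $P$ does not depend on $g$, and $\lambda(gx_i)=s^{-1}(gI_i)$. Composing $\phi$ with a mapping class that induces $s$ makes it pure.
\end{proof}

\begin{corollary}\label{cor:pure}
For every $\phi\in\Aut(\Gamma)$ there is $g\in G$ such that $g\phi$ is pure.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:link}, the link of a $2$-vertex is some $\Gamma_A$, while the link of any other vertex is a join of two non-empty graphs. But $\Gamma_A$ is not such a join. Indeed, two adjacent vertices have disjoint sides, and a $2$-vertex surrounding one puncture from each is compatible with neither. So $\phi$ preserves the $2$-vertices, and by Lemma \ref{lem:pure} we may assume that it preserves their separations. Finally, two punctures lie on the same side of a vertex exactly when some $2$-vertex compatible with it surrounds them.
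\end{proof}

\subsection{Connected fibres}
Let $\Gamma^{ss}\subseteq\Gamma$ be spanned by the \emph{strongly separating} vertices, those with at least three punctures on each side. The second case below is needed only in Section \ref{sec:ext}.

\begin{lemma}[Descent]\label{lem:descent}
Let $A\subseteq P$ with $|A|\ge4$. Let $X=\Gamma$, or else let $X=\Gamma^{ss}$, $b\ge7$ and $|A|\le b-2$. Then $\pi_A$ maps the surviving vertices of $X$ onto $\Gamma_A$, and every pure automorphism $\phi$ of $X$ induces a pure automorphism $\phi_A$ of $\Gamma_A$ with $\phi_A\pi_A=\pi_A\phi$.
\end{lemma}

\begin{proof}
Every vertex and edge of $\Gamma_A$ is the image of one in $X$. For $X=\Gamma^{ss}$, choose lifts so that each of the two discs they cut off contains a point of $P-A$.

Two adjacent surviving vertices have the same image exactly when their separations agree on $A$, and $\phi$ preserves this condition. So it suffices to prove that the fibres of $\pi_A$ in $X$ are connected. Fix a curve $s$ of $S_A$, and let $\mathcal F\subseteq\C(S)$ be spanned by the curves $x$ with $\ov x\in X$ and $\pi_A(x)=s$. Since $DT_K(S)\to DT_K(S_A)$ is onto, the fibre over the class of $s$ is the image of $\mathcal F$. We show that a component $\mathcal F_0$ of $\mathcal F$ is all of $\mathcal F$.

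The ways of distributing $P-A$ between the sides of $s$ are the corners of a cube of dimension $b-|A|$. For $X=\Gamma$ all corners occur in $\mathcal F$. For $X=\Gamma^{ss}$ at most one is missing, unless $|A|=4$, when two opposite corners are missing and the dimension is at least three. In each case the remaining corners span a connected graph with edges in every direction.

We can follow any such edge in $\mathcal F$ by sliding a curve across one puncture. So $\mathcal F_0$ contains every separation that occurs in $\mathcal F$. Moreover, for each $p\in P-A$ it contains curves $x,y$ bounding an annulus whose only puncture is $p$.

The kernel $L$ of $PMCG(S)\to PMCG(S_A)$ acts on $\mathcal F$, and it is generated by the pushes of the points $p\in P-A$. By van Kampen's theorem, $\pi_1(S\cup\{p\},p)$ is generated by loops that miss $x$ or miss $y$. The push along such a loop fixes $x$ or $y$. Hence $L$ preserves $\mathcal F_0$.

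Finally, let $x,x'\in\mathcal F$ have the same separation, and write $x'=gx$ with $g\in PMCG(S)$. Then $g_A$ fixes $s$, so it is a product of twists about curves not intersecting $s$. Lifting these twists gives $h\in PMCG(S)$ with $hx=x$ and $h_A=g_A$. So $gh^{-1}\in L$ maps $x$ to $x'$, and $\mathcal F_0=\mathcal F$.
\end{proof}

\section{Combinatorial rigidity}\label{sec:comb}
We now prove Theorem \ref{thm:comb}. The key step is to recover the groups $\Delta_A$ from $\Gamma$.

\begin{prop}\label{prop:four}
Let $\phi$ be a pure automorphism of $\Gamma$. Then $\phi_A\in\Delta_A^\pm$ whenever $|A|=4$. If $\phi_A\in\Delta_A$ for one such $A$, then this holds for all of them.
\end{prop}

\begin{proof}
Choose $p\in A$ and $q\notin A$, and let $A'$ be $A$ with $p$ replaced by $q$. For a curve $x$ surrounding $\{p,q\}$, the half twist about $x$ is an orientation-preserving homeomorphism $S_A\to S_{A'}$. It induces a bijection $\iota_x\colon\Gamma_A\to\Gamma_{A'}$. The half twist fixes the curves disjoint from $x$, so $\iota_x\pi_A=\pi_{A'}$ on the surviving vertices of $\Lk(\ov x)$. These vertices map onto $\Gamma_A$, so the equation determines $\iota_x$. Consequently, if $x'$ lifts $\phi(\ov x)$, then
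\begin{equation}\label{eq:iota}
\phi_{A'}\,\iota_x=\iota_{x'}\,\phi_A .
\end{equation}
Thus conjugation by $\phi_A$ preserves the set of all $\iota_y^{-1}\iota_x$, where $x$ and $y$ surround $\{p,q\}$.

This set is $\Delta_A$. Indeed, its elements are induced by pure orientation-preserving classes. Conversely, every element of $PMCG(S_A)$ equals $g_A$ for some push $g$ of the point $p$, because the pure mapping class group of a thrice-punctured sphere is trivial. As $g_{A'}=1$, we have $\iota_{gx}=g_{A'}\iota_xg_A^{-1}=\iota_xg_A^{-1}$, so $g_A$ acts as $\iota_{gx}^{-1}\iota_x$.

Lemma \ref{lem:triangle} now gives $\phi_A\in\Delta_A^\pm$. By \eqref{eq:iota}, if $\phi_A\in\Delta_A$ then $\phi_{A'}\in\Delta_{A'}$. Any two $4$-sets are related by a sequence of such replacements.
\end{proof}

For a pants decomposition $\sigma$ and $c\in\sigma$, let $\Sigma(\sigma,c)$ be the four-holed component of the complement of $\sigma-\{c\}$. If $A$ is adapted to it, then $c$ is the only curve of $\sigma$ that survives in $S_A$.

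\begin{proof}[Proof of Theorem \ref{thm:comb}]
\emph{Surjectivity.} Let $\phi\in\Aut(\Gamma)$. We compose $\phi$ with mapping classes until it is the identity. By Corollary \ref{cor:pure} we may assume that it is pure. By Proposition \ref{prop:four}, using a reflection that fixes the punctures if necessary, we may assume that $\phi_A\in\Delta_A$ for all $4$-sets $A$.

Fix a pants decomposition $\sigma$. By Lemma \ref{lem:link}, $\phi(\ov\sigma)$ lifts to a pants decomposition with the same separations. After composing with an element of $PMCG(S)$, we may assume that $\phi$ fixes $\ov\sigma$. For each $c\in\sigma$ choose $A_c$ adapted to $\Sigma(\sigma,c)$. Then $\phi_{A_c}$ fixes the image of $c$, so it is induced by a power of $T_c$. The other twists about curves of $\sigma$ act trivially on $\Gamma_{A_c}$. So, after composing with a multitwist, every $\phi_{A_c}$ is the identity.

Call a pants decomposition $\tau$ \emph{good} if $\phi$ fixes $\ov\tau$ and, for each $c\in\tau$, we have $\phi_A=\mathrm{id}$ for some $A$ adapted to $\Sigma(\tau,c)$. By Lemma \ref{lem:link} the latter condition says that $\phi$ fixes $\Lk(\ov\tau-\{\ov c\})$ pointwise, so it then holds for every adapted $A$. We have arranged that $\sigma$ is good.

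Suppose that $\tau$ is good and that $\tau'$ is obtained from it by replacing $c$ with $c'$. Then $\phi$ fixes $\ov{\tau'}$, and $\Sigma(\tau',c')=\Sigma(\tau,c)$. For $d\in\tau\cap\tau'$ we also have $\Sigma(\tau',d)=\Sigma(\tau,d)$, unless $d$ is a boundary curve of $\Sigma(\tau,c)$. In that case each of $c,c'$ splits the other three holes of $\Sigma(\tau,c)$ into two and one. So some two of these holes are separated by both $c$ and $c'$. Choosing a puncture at or behind each of these two, and two suitable punctures across $d$, gives a set adapted to both $\Sigma(\tau,d)$ and $\Sigma(\tau',d)$.

Thus $\tau'$ is good. Hence all pants decompositions are good, and $\phi$ is the identity.

\emph{Injectivity.} Let $g\in MCG^\pm(S)$ act trivially on $\Gamma$. It preserves all separations, so it is pure. It acts trivially on each $\Gamma_{A_c}$, so it preserves orientation. By Lemma \ref{lem:link}(3) we may multiply $g$ by an element of $DT_K$ so that it fixes $\sigma$, and then $g=\prod_{c\in\sigma}T_c^{n_c}$. Its action on $\Gamma_{A_c}$ shows that $K$ divides $n_c$. So $g\in DT_K$.
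\end{proof}

\section{From 1-separating curves to all curves}\label{sec:ext}
From now on $b\ge7$. Let $\Gamma^1\subseteq\Gamma^{ss}$ be spanned by the $3$-vertices, which are called \emph{$1$-separating} in \cite{MS}. This section proves the following.

\begin{theorem}\label{thm:one}
For all $b\ge7$ and $K\ge2$, the map $G^\pm\to\Aut(\Gamma^1)$ is an isomorphism.
\end{theorem}

We will recover a vertex from the vertices on its two sides.

\begin{definition}
Let $P=I\sqcup J$ with $|I|,|J|\ge2$. A set $Y$ of vertices \emph{fills} $I$ if each $y\in Y$ has a side $I_y\subseteq I$, and any two points of $I$ lie in a common $I_y$.
\end{definition}

\begin{lemma}\label{lem:fill}
On any sphere with at least four punctures, suppose that $Y$ fills $I$. Let $Z$ be a set of vertices, each having a side in $J$ and compatible with all of $Y$.
\begin{enumerate}
\item At most one vertex with sides $I,J$ is compatible with all of $Y$.
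\item For each $y\in Y$, some vertex with sides $I,J$ is compatible with $Z\cup\{y\}$.
\item If $Z$ fills $J$, a unique vertex with sides $I,J$ is compatible with $Y\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $|I|$. Let $y\in Y$. If $I_y=I$, then $y$ is the only candidate in (1), and it satisfies (2).

Otherwise, obtain $A$ from $P$ by deleting all but one point of $I_y$. By Lemma \ref{lem:link}, $\pi_A$ maps a join factor of $\Lk(y)$ isomorphically onto $\Gamma_A$. This factor contains every vertex that is compatible with $y$ and has a side in $J$. The surviving members of $Y$ project to a set that fills $I\cap A$ and is compatible with $\pi_A(Z)$. So both statements follow from the corresponding ones in $\Gamma_A$.

For (3), apply (1) to $Z$ to see that the vertex in (2) does not depend on $y$.
\end{proof}

For $c\in\Gamma^{ss}$ with sides $I,J$, let $Y(c,I)$ be the set of $3$-vertices that are compatible with $c$ and surround a triple in $I$. Every triple in $I$ occurs, so this set fills $I$. By Lemma \ref{lem:link}, its members are compatible with those of $Y(c,J)$.

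\begin{lemma}\label{lem:toss}
Every pure automorphism $\phi$ of $\Gamma^1$ extends to a pure automorphism of $\Gamma^{ss}$.
\end{lemma}

\begin{proof}
For $c\in\Gamma^{ss}$ with sides $I,J$, let $\Phi(c)$ be the unique vertex with these sides that is compatible with $\phi Y(c,I)\cup\phi Y(c,J)$. Then $\Phi$ extends $\phi$, and by uniqueness the map obtained from $\phi^{-1}$ is its inverse.

Let $c'$ be adjacent to $c$, with sides $I',J'$, labelled so that $I\cap I'=\emptyset$. Then $Y(c',I')\subseteq Y(c,J)$, so $\Phi(c)$ is compatible with $\phi Y(c',I')$. Apply Lemma \ref{lem:fill}(3) to $\phi Y(c',I')$ and $\phi Y(c',J')\cup\{\Phi(c)\}$. The resulting vertex must be $\Phi(c')$, which is therefore adjacent to $\Phi(c)$.
\end{proof}

\begin{lemma}\label{lem:toall}
Every pure automorphism $\phi$ of $\Gamma^{ss}$ extends to an automorphism of $\Gamma$.
\end{lemma}

\begin{proof}
Order $P$ linearly. For a side $I$ of a vertex $z\in\Gamma^{ss}$, put $A(I)=I\cup\{\min(P-I)\}$. Then $4\le|A(I)|\le b-2$, and $I'\subseteq I$ implies $A(I')\subseteq A(I)$. The map $\pi_{A(I)}$ identifies the factors of $\Lk(z)$ and of $\Lk(\phi z)$ on the side $I$ with $\Gamma_{A(I)}$. So the maps $\phi_{A(I)}$ of Lemma \ref{lem:descent}, for the two sides of $z$, define an isomorphism $\phi^z\colon\Lk(z)\to\Lk(\phi z)$. It preserves separations and agrees with $\phi$ on $\Gamma^{ss}$.

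We claim that, for a $2$-vertex $w$, the vertex $\phi^z(w)$ does not depend on $z\in\Gamma^{ss}\cap\Lk(w)$. Call two choices $z',z$ \emph{nested} if they are adjacent and their sides containing the punctures of $w$ satisfy $I'\subset I$. In that case $\phi^z(w)$ is adjacent to $\phi(z')$. As $A(I')\subseteq A(I)$, its image in $\Gamma_{A(I')}$ is $\phi_{A(I')}\pi_{A(I')}(w)$. Hence $\phi^z(w)=\phi^{z'}(w)$.

It remains to connect all choices by nested pairs, which we do in $\C(S)$. In the notation of Lemma \ref{lem:pure}, we may assume that $w=\ov{x_2}$. Every choice is equal to, or nested with, a $3$-curve enclosing $x_2$. The half twists $h_3,\dots,h_{b-1}$ generate a group that fixes $x_2$ and is transitive on these $3$-curves. All of these generators except $h_3$ fix $x_3$, while $x_3$ and $h_3^{\pm1}x_3$ are nested with the standard curve around $\{1,2,3,4\}$. That curve is strongly separating because $b\ge7$. Induction on word length proves the claim.

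Now extend $\phi$ by setting $\phi(w)=\phi^z(w)$. Every edge of $\Gamma$ has an endpoint in $\Gamma^{ss}$, or joins two $2$-vertices and so lies in the link of a $4$-vertex. Thus edges are preserved. The extension of $\phi^{-1}$ is the inverse map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Surjectivity follows from Lemmas \ref{lem:pure}, \ref{lem:toss} and \ref{lem:toall} and Theorem \ref{thm:comb}. An element acting trivially on $\Gamma^1$ is pure, and it acts trivially on $\Gamma^{ss}$ by Lemma \ref{lem:fill}(1). So it acts trivially on $\Gamma_A$ for $|A|\le b-2$, and hence on the links of all vertices of $\Gamma^{ss}$. It therefore fixes $\Gamma$ pointwise, and it is trivial by Theorem \ref{thm:comb}.
\end{proof}

\section{Product regions under a quasi-isometry}\label{sec:products}
Our goal here is Proposition \ref{prop:products}, which locates the image of a maximal product region under a quasi-isometry.

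\subsection{HHS background}
For a simplex $\tau$ of $\Gamma$, let $\W_\tau$ be the set of maximal simplices containing $\tau$, and put $\W=\W_\emptyset$. In a hierarchically hyperbolic space (HHS), we write $p_V$ for the projection to the hyperbolic space of a domain $V$, and $d_V$ for the distance between projections.

\begin{theorem}[{\cite{BHMS}}]\label{thm:hhs}
There is $K_0$ such that the following hold for its positive multiples $K$.
\begin{enumerate}[label=(\roman*)]
\item $\W$ is the vertex set of a connected graph with a proper cocompact action of $G$, and this graph is an HHS. The domains are the links of the non-maximal simplices of $\Gamma$. Nesting is inclusion, and two domains are orthogonal when they span a join.
\item The domains correspond bijectively, as in Lemma \ref{lem:link}(2), to the $DT_K$-orbits of subsurfaces whose components have at least four holes. Two domains are nested (resp.\ orthogonal) exactly when they have nested (resp.\ disjoint) representatives.
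\item The intersection of two links is the join of a simplex and a link, either of which may be empty.
\item There is $E$ such that, for each non-maximal simplex $\tau$, the set $p_V(\W_\tau)$ has diameter at most $E$ whenever $V\not\subseteq\Lk(\tau)$. Moreover, for each $z\in\W$ some $z'\in\W_\tau$ satisfies $d_V(z,z')\le E$ for all $V\subseteq\Lk(\tau)$.
\end{enumerate}
\end{theorem}

For (i)--(iii) see \cite[Theorems 1, 2 and 7.1, Proposition 8.13]{BHMS}. Item (iv) is the usual description of product regions. Its first half is immediate from the definition of the projections. Its second half is the realisation theorem \cite[Theorem 3.1]{BHS} for the structure induced on a link \cite[Section 4]{BHMS}.

By \cite{DHS} we may choose $K_0\ge4$ so that, in addition, $G_A=PMCG(S_A)/DT_K$ is a non-elementary hyperbolic group for $|A|\in\{4,5\}$. We fix a positive multiple $K$ of $K_0$. A constant is \emph{uniform} if it depends only on $b$, $K$ and the quasi-isometry constants at hand. As $G$ has index two in $G^\pm$, the latter acts on $\W$ by uniform quasi-isometries.

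We use three general facts about HHSs, enlarging $E$ if needed (see \cite{BHS}, and \cite[Section 2]{BHS2} for the rank).
\begin{itemize}
\item[(U)] \emph{Uniqueness.} A common bound on all $d_V(z,z')$ gives a bound on $d(z,z')$.
\item[(C)] \emph{Consistency and bounded geodesic image.} Let $U$ be transverse to $V$ or properly nested in it. There is a point $\rho^U_V$ such that, whenever $d_U(z,z')>E$, each geodesic $[p_V(z),p_V(z')]$ passes within $E$ of $\rho^U_V$.
\item[(M)] \emph{Medians.} There is a coarse median $\mu$ such that $p_V\mu(x,y,z)$ is uniformly close to all sides of a triangle on $p_V(x),p_V(y),p_V(z)$. Its rank is at most the largest number of pairwise orthogonal domains.
\end{itemize}

For a domain $U$, put $\W(U)=\W_\tau$ for some $\tau$ with link $U$. We write $Z\preceq Z'$ if $Z$ lies in a finite neighbourhood of $Z'$.

\begin{lemma}\label{lem:near}
If $d_V(z,\W_\tau)\le\kappa$ for all $V\not\subseteq\Lk(\tau)$, then $d(z,\W_\tau)$ is bounded in terms of $\kappa$. Hence $Z\preceq\W(U)$ exactly when the diameters of the sets $p_V(Z)$, for $V\not\subseteq U$, have a common bound. Moreover, $\W(U')\preceq\W(U)$ exactly when $U'\subseteq U$.
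\end{lemma}

\begin{proof}
The first claim follows from (iv) and (U). It implies the second because projections are uniformly coarsely Lipschitz. So $U'\subseteq U$ gives $\W(U')\preceq\W(U)$. Conversely, $U'$ is a union of four-holed domains $V$. For each of them $\W(V)$ is infinite and $V$ contains no other domain, so $p_V(\W(V))$ is unbounded by (U). Thus $\W(V)\preceq\W(U)$ forces $V\subseteq U$.
\end{proof}

\subsection{Decompositions}
A sphere with $m\ge4$ holes consists of $m-2$ pairs of pants. So it can be cut into $\lfloor(m-2)/2\rfloor$ parts with at least four holes each, and no more. Put $\nu=\lfloor(b-2)/2\rfloor\ge2$.

\begin{definition}
A \emph{decomposition} is a simplex of $\Gamma$ whose lifts cut $S$ into $\nu$ parts, each with at least four holes. The domains of these parts are its \emph{pieces}. Each has four or five holes.
\end{definition}

\begin{lemma}\label{lem:containers}
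Let $\mathcal U_1,\dots,\mathcal U_m$ be non-empty families of domains such that members of different families are orthogonal. Then $m\le\nu$. If $m=\nu$, some decomposition has pieces $V_1,\dots,V_\nu$ such that $V_i$ contains every member of $\mathcal U_i$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the union of $\mathcal U_i$, and let $V_i$ be a minimal domain containing $Z_i$. Suppose that $Z_i\subseteq\Lk(v)$ for a vertex $v$. By (iii), $V_i\cap\Lk(v)$ is the join of a simplex and a link. Each vertex of $Z_i$ is incompatible with another vertex of $Z_i$, so $Z_i$ misses the simplex. Minimality then gives $V_i\subseteq\Lk(v)$. Applying this twice shows that the $V_i$ are pairwise orthogonal.

By (ii), the boundary curves of all the $V_i$ form a simplex whose link contains every $V_i$. Lift it to a multicurve. By Lemma \ref{lem:link}(3), each $V_i$ is represented by a union of complementary components of this multicurve, and different $V_i$ use different components. So $m\le\nu$. If $m=\nu$, then each $V_i$ is connected and at most one pair of pants is left over. We merge it with a neighbouring $V_i$.
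\end{proof}

\subsection{Products of top rank}
By (M) and Lemma \ref{lem:containers}, $\W$ has coarse median rank at most $\nu$. Its asymptotic cones are therefore, after a bi-Lipschitz change of metric, complete connected median metric spaces of rank at most $\nu$ \cite[Section 6]{Bow}. We use the following result about them.

\begin{theorem}[{\cite[Section 4]{Bow}}]\label{thm:trees}
Let $M$ be a complete connected median metric space of rank at most $\nu$. Consider a product of $\nu$ complete $\R$-trees, each of which branches at every point. Every bi-Lipschitz embedding of this product in $M$ preserves medians.
\end{theorem}

Let $\Lambda=\prod_{i=1}^\nu\Lambda_i$, where each $\Lambda_i$ is a fixed Cayley graph of some $G_A$ with $|A|\in\{4,5\}$. The asymptotic cones of $\Lambda$ are products of trees as above. We say that $y\in\Lambda$ is \emph{between} $x$ and $z$ if each $y_i$ lies on a geodesic $[x_i,z_i]$. The next lemma is a coarse form of Theorem \ref{thm:trees}; closely related results appear in \cite{BowT,FS}.

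\begin{lemma}\label{lem:between}
Let $F\colon\Lambda\to\W$ be a quasi-isometric embedding, and let $y$ be between $x$ and $z$. Then $p_VF(y)$ is uniformly close to $[p_VF(x),p_VF(z)]$ for every $V$.
\end{lemma}

\begin{proof}
\emph{Step 1: deep points of boxes.} Let $Q=\prod[a_i,a_i']$ be a product of geodesics of length at most $4t$. Call $y\in Q$ \emph{deep} if each $y_i$ is at distance at least $t$ from $a_i$ and $a_i'$. Put
\[
\gamma=\mu(Fa,Fa',\cdot),\qquad \delta(y)=d(Fy,\gamma Fy).
\]
We claim that $\delta$ is uniformly bounded at deep points.

If not, take a sequence of examples, with the same quasi-isometry constants, in which $\delta(y)\to\infty$. We omit indices and take limits along an ultrafilter. We have $t\to\infty$, and Theorem \ref{thm:trees} at scale $t$ gives $m:=\sup_Q\delta=o(t)$. Put $\lambda=\sqrt{t/m}$. As long as some $y'\in Q$ within $\lambda\delta(y)$ of $y$ has $\delta(y')>2\delta(y)$, replace $y$ by $y'$. This process stops, and it moves $y$ by at most $\lambda m=o(t)$ in total.

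Now rescale by $\delta(y)$, with base points $y$ and $Fy$. The boxes converge to $\R^\nu$. By Theorem \ref{thm:trees}, $F$ converges to a bi-Lipschitz median embedding of $\R^\nu$ in a cone $M$ of $\W$, and we identify $\R^\nu$ with its image. The limit $\gamma\colon M\to M$ moves the origin by $1$, and every point of $\R^\nu$ by at most $2$. It satisfies
\[
\gamma\mu(u,v,w)=\mu(\gamma u,\gamma v,w),
\]
because this identity of median algebras holds up to uniform error in $\W$. So $C=\gamma(M)$ is convex, and $\gamma u$ lies between $u$ and every point of $C$. In other words, $\gamma$ is the gate retraction to $C$. It preserves medians, and a wall that cuts $C$ never separates $u$ from $\gamma u$.

Choose a half-space $H$ of $M$ that contains the origin and misses $C$. Then $H\cap\R^\nu$ is all of $\R^\nu$ or a coordinate half-space, so it contains arbitrarily large cubes. If such a cube is large enough, then $\gamma$ is injective on its corners. Their images form a $\nu$-cube in $C$, which is cut by $\nu$ pairwise crossing walls. These walls cut the original cube in the same way, so each also crosses the wall of $H$. This contradicts the bound on the rank and proves the claim.

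\emph{Step 2: branching.} Put $h=p_VF$. By Step 1 and (M), $h$ maps deep points of $Q$ uniformly close to $[ha,ha']$. Let $y$ be between $x$ and $z$. In a non-elementary hyperbolic group every segment is uniformly close to a line, and a ray branches off uniformly near any point of that line. So for large $t$ there are $a_i,a_i',a_i''$ at distance $2t$ from $y_i$ that span a triangle with the following properties: $y_i$ is uniformly close to all three sides, $x_i$ to the two sides at $a_i$, and $z_i$ to the two sides at $a_i'$.

For $t$ large enough, Step 1 applies to the three boxes formed by these sides. It shows that $hy$, $hx$ and $hz$ have the same properties for the triangle on $ha,ha',ha''$. So $hy$ is near its centre, while $hx$ and $hz$ are near two different legs. The lemma follows by hyperbolicity.
\end{proof}

\begin{prop}\label{prop:products}
Let $f$ be a self-quasi-isometry of $\W$, and let $\sigma$ be a decomposition with pieces $U_1,\dots,U_\nu$. There is a decomposition $\sigma'$ with pieces $V_1,\dots,V_\nu$ such that $f(\W_\sigma)$ lies in a uniform neighbourhood of $\W_{\sigma'}$, and $f(\W(U_i))\preceq\W(V_i)$ for all $i$.
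\end{prop}

\begin{proof}
Choose $A_i$ adapted to $U_i$, and consider the forgetful homomorphism $PMCG(S)/DT_K\to\prod G_{A_i}$. Its restriction to the stabiliser of $\sigma$ is onto. The kernel of this restriction fixes a maximal simplex by Lemma \ref{lem:link}, so it is finite. Hence the stabiliser is undistorted and quasi-isometric to a product $\Lambda$ as above. It has finitely many orbits on $\W_\sigma$. So $\W_\sigma$ is coarsely a quasi-isometrically embedded copy of $\Lambda$, in which $\W(U_i)$ is the $i$-th axis through a base point $o$. The constants are uniform, since there are finitely many orbits of decompositions. Composing with $f$ gives $F\colon\Lambda\to\W$.

A \emph{rectangle} is a cyclically ordered quadruple in $\Lambda$ in which each point is between its two neighbours. Consider its image under $p_VF$. By Lemma \ref{lem:between}, the sum of any two consecutive side lengths equals the corresponding diagonal, up to uniform error. So opposite sides have almost equal lengths. By the four-point condition, one pair of opposite sides is uniformly short.

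Fix a large uniform constant $L$. Let $\mathcal U_i$ be the set of domains $U$ such that $d_U(Fo,Fx)>L$ for some $x$ on the $i$-th axis. It is non-empty by (U). Let $U\in\mathcal U_i$ and $V\in\mathcal U_j$ with $i\ne j$, witnessed by $x$ and $y$, and complete these points to a rectangle $o,x,z,y$. The sides $ox$ and $yz$ are long in $U$ and short in $V$, while the other two are short in $U$ and long in $V$. So $U\ne V$. If $U$ were transverse to $V$ or nested in it, then (C) would put both $p_VF(o)$ and $p_VF(y)$ near $\rho^U_V$, which is impossible for large $L$. By symmetry, $U$ and $V$ are orthogonal.

Let $\sigma'$ and the $V_i$ be given by Lemma \ref{lem:containers}. Then $f(\W(U_i))\preceq\W(V_i)$ by Lemma \ref{lem:near}.

Finally, let $V\not\subseteq\Lk(\sigma')$, so that $V$ lies in no $\mathcal U_i$. A change of one coordinate in $\Lambda$ is a side of a rectangle whose opposite side lies on an axis. Hence $p_VF(\Lambda)$ is uniformly bounded. By Lemma \ref{lem:containers}, some $U\in\bigcup\mathcal U_i$ is not orthogonal to $V$. As $V\not\subseteq U$, we can apply (C) to this pair. The set $F(\Lambda)$ has large projection to $U$, and so does $\W_{\sigma'}$ by (iv). Their uniformly bounded projections to $V$ are therefore both near $\rho^U_V$. Lemma \ref{lem:near} completes the proof.
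\end{proof}

\section{Quasi-isometric rigidity}\label{sec:qi}
Theorem \ref{thm:qi} will follow from this description of self-quasi-isometries.

\begin{theorem}\label{thm:self}
Every self-quasi-isometry $f$ of $\W$ is uniformly close to an element of $G^\pm$. No two distinct elements of $G^\pm$ are at finite distance as maps of $\W$.
\end{theorem}

A piece is \emph{terminal} if it is represented by a disc with three punctures. Taking boundaries identifies terminal pieces with vertices of $\Gamma^1$, and orthogonality with adjacency. The first part of the next lemma adapts \cite[Lemma 6.3]{BowWP}, which is also used in \cite{MS}.

\begin{lemma}\label{lem:terminal}
Let $U$ be a piece.
\begin{enumerate}
\item $U$ is terminal if and only if it contains no other piece, and there is a piece $V\ne U$ such that every decomposition having $V$ as a piece also has $U$.
\item If $U$ is terminal, then it is orthogonal to a piece $V$ if and only if some decomposition has distinct pieces $V$ and $V'$ with $U\subseteq V'$.
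\end{enumerate}
\end{lemma}

\begin{proof}
We work with representatives in $S$.

(1) If $U$ is terminal, let $V$ be its neighbour in some decomposition. Conversely, given $V$, take a decomposition $\sigma$ with pieces $U$ and $V$, and let $D$ be the disc of $S-V$ that contains $U$. Suppose that $U\neq D$. Then $U$ has a boundary curve $c$ with punctures of $D$ on both sides. Let $h$ be a half twist in $D$ that exchanges punctures from the two sides. The decomposition $h\sigma$ has $V$ as a piece, but not $U$, since the separations of $c$ and $hc$ cross. So $U=D$ is a disc with three or four punctures, and in the latter case it contains a terminal piece.

(2) The condition is clearly sufficient. Conversely, let $U$ lie in a disc $D$ of $S-V$ with $m$ punctures, and take a decomposition having $V$ as a piece. If $m\le4$, then $D$ is one of its pieces and we take $V'=D$. Otherwise, $D-U$ has $m-1\ge4$ holes. So we can recut $D$ into the maximal number $\lfloor(m-1)/2\rfloor$ of pieces, one of which is $V'=U$.
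\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
Apply Proposition \ref{prop:products} to $f$ and $\sigma$, and then to a quasi-inverse of $f$ and $\sigma'$. By Lemma \ref{lem:near} we obtain a decomposition with pieces $U_i'\supseteq U_i$, and counting pairs of pants gives $U_i'=U_i$. So $f(\W(U_i))$ is at finite Hausdorff distance from $\W(V_i)$. By Lemma \ref{lem:near} again, $f_*(U_i)=V_i$ is a well-defined permutation of the set of all pieces. It and its inverse preserve inclusion and decompositions.

By Lemma \ref{lem:terminal}, $f_*$ induces an automorphism of $\Gamma^1$. By Theorem \ref{thm:one}, after composing $f$ with an element of $G^\pm$ we may assume that $f_*$ fixes all terminal pieces.

Let $V$ be a piece. For a boundary vertex $c$ of $V$, let $I_c$ be the side of $c$ facing away from $V$. The sets $I_c$ are disjoint and have at least three elements each. The terminal pieces orthogonal to $V$ correspond to $\bigcup_cY(c,I_c)$. They determine the sets $I_c$, and then the vertices $c$ by Lemma \ref{lem:fill}(1). So $V$ and $f_*(V)$ have the same boundary, by Lemma \ref{lem:terminal}(2). Hence $\sigma'=\sigma$ for every decomposition $\sigma$.

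Fix finitely many decompositions that together contain $3$-vertices surrounding all triples of punctures. Let $w\in\W$. By cocompactness, some $G$-translate $\{\sigma_j\}$ of this family has every $\W_{\sigma_j}$ uniformly close to $w$, and hence also to $f(w)$. Every separation is crossed by that of some $3$-vertex. So for each domain $V$ there is $j$ with $V\not\subseteq\Lk(\sigma_j)$, and (iv) bounds $d_V(w,f(w))$ uniformly. By (U), $f$ is uniformly close to the identity.

Finally, an element of $G^\pm$ at finite distance from the identity fixes every piece, by Lemma \ref{lem:near}. It is therefore trivial by Theorem \ref{thm:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qi}]
This deduction is standard. Let $\theta\colon H\to\W$ be a quasi-isometry from a finitely generated group. Left multiplication by $h\in H$, conjugated by $\theta$, is a quasi-isometry with constants independent of $h$. So it is uniformly close to a unique $\psi(h)\in G^\pm$, and uniqueness makes $\psi$ a homomorphism. As $\psi(h)\theta(1)$ is uniformly close to $\theta(h)$, the map $\psi$ is a quasi-isometry. Hence its kernel is finite and its image has finite index.
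\end{proof}

\section{Algebraic rigidity}\label{sec:alg}
The uniqueness in Theorem \ref{thm:self} gives the last theorem directly.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $\alpha\colon H\to H'$ be an isomorphism between finite index subgroups of $G^\pm$. Through an orbit map it induces a self-quasi-isometry $f$ of $\W$, such that $f\circ h$ and $\alpha(h)\circ f$ are at finite distance for each $h\in H$. Let $g\in G^\pm$ be close to $f$. Then $gh$ and $\alpha(h)g$ are at finite distance, so $\alpha(h)=ghg^{-1}$. An element that centralises a finite index subgroup moves the points of $\W$ a bounded distance, so it is trivial. Thus conjugation maps $G^\pm$ isomorphically onto its abstract commensurator and onto $\Aut(G)$, and $\operatorname{Out}(G)\cong G^\pm/G\cong\Z/2\Z$.
\end{proof}

\end{document}
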